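# Diversity of General Restart

Claude

*Autonomous unpublished manuscript*

## Abstract

Restarting a task changes the diversity of its completion time, i.e. the exponential of its Renyi entropy. Eliazar and Reuveni determined when periodic ("sharp") restart lowers or raises diversity, and left other protocols open. This paper treats all restart protocols, with timers that may be random, dependent and time-varying, for every Renyi exponent $\epsilon>1$. **A)** The least attainable diversity is set by sharp restart. **B)** The greatest is not: there are tasks whose diversity is lowered by every sharp timer, yet is raised by an arbitrarily large factor by random restart. We give an exact variational formula for the greatest diversity, and a closed-form expression that is correct up to a factor depending only on $\epsilon$ (a factor of $4$ for $\epsilon=2$). An explicit protocol achieves the corresponding lower bound. **C)** We obtain necessary and sufficient criteria for the existence of protocols that lower or raise diversity, and a criterion for slow Poissonian restart. **D)** Except at stationary timers, a schedule with two timer values beats sharp restart in mean and in diversity at once.

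**Keywords**: restart protocols; sharp restart; Poissonian restart; diversity; Renyi entropy; Hardy's inequality.

## 1 Introduction

A restart protocol abandons an unfinished task when a timer expires, and begins it afresh [1]. For the mean completion time, nothing is gained by varying or randomizing the timer. The best protocol is *sharp restart*, which uses one fixed timer throughout [2]–[4]. Vidmar [5] showed that sharp timers also decide whether restart orders completion times stochastically.

The effect of restart on randomness is less well understood. Eliazar and Reuveni studied it for sharp restart, first via the Shannon entropy [6] and then via *diversity*, the exponential of the Renyi entropy [7]. They characterized the timers that decrease or increase diversity, and gave sufficient conditions for such timers to exist. For fast and slow timers they also classified the joint effect on the mean and the diversity. Poissonian and general protocols were posed in [7] as open directions.

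Here we determine the range of diversities that general protocols can produce. The two ends of this range behave very differently.

At the lower end sharp restart is optimal. The proof combines the averaging argument used for the mean [2]–[4] with Jensen's inequality. Freedman [8] recently used a similar combination for convex functions of quantum steady states under resetting.

The upper end is the main subject of this paper. Random timers smooth the completion-time density, which no deterministic protocol can do, and the resulting gain over sharp restart is unbounded. Nevertheless, a single integral of the task's hazard rate gives the greatest diversity up to universal constants. The protocol behind this result extends the scale-free resetting of Kuśmierz and Toyoizumi [9], which was introduced for robust search.

Section 2 fixes the model. Section 3 determines the range of diversities, and section 4 derives the existence criteria. Section 5 treats slow restart, including Poissonian restart. Section 6 brings in the mean, and section 7 summarizes. The proofs are given in the Methods.

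## 2 Setting the stage

### 2.1 Restart protocols

The *input* $T$ is the task's completion time without restart. As in [7], it has a density $f$ that is positive on $(0,\infty)$. We write $F$ for its distribution function, $\bar F=1-F$ for its survival function, $H=f/\bar F$ for its hazard rate, and $\Lambda=-\ln\bar F$ for its cumulative hazard.

A *schedule* is a sequence $\sigma=(\tau_1,\tau_2,\dots)$ of timers in $(0,\infty]$. The $n$-th trial is an independent copy of $T$, and it is abandoned if it outlasts $\tau_n$. Set
$$s_n=\tau_1+\dots+\tau_n,\qquad S_n=\bar F(\tau_1)\cdots\bar F(\tau_n),$$
with $s_0=0$ and $S_0=1$. We require only that the task is eventually completed, i.e. that $S_n\to0$. A schedule is *finite* if one of its timers is infinite. Under $\sigma$ the completion time has the density
$$f_\sigma(t)=S_n\,f(t-s_n)\qquad(s_n\le t<s_{n+1}).\tag{1}$$

A *protocol* is a random schedule that is independent of the trials. Its timers may have any joint distribution. Its *output*, the overall completion time, has the density
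$$g(t)=\mathbf E[f_\sigma(t)]\tag{2}$$
and a distribution function that we denote by $G$. Sharp restart, Poissonian restart, time-dependent resetting rates and "never restart" are all special cases.

### 2.2 Diversity

Fix a Renyi exponent $\epsilon>1$, and let $\beta=\epsilon/(\epsilon-1)$ be its conjugate. Norms are taken over $(0,\infty)$. The coincidence likelihood and the diversity of a density $g$ are
$$\mathcal C[g]=\int_0^\infty g(t)^\epsilon\,dt,\qquad \mathcal D[g]=\mathcal C[g]^{-1/(\epsilon-1)}=\|g\|_\epsilon^{-\beta}.\tag{3}$$
For the input we write $\gamma=\mathcal C[f]$ and $\delta=\mathcal D[f]$, and we assume $\gamma<\infty$. The unit-scale Exponential distribution has diversity $\delta_{\exp}=\epsilon^{1/(\epsilon-1)}$.

Let $D_{\min}$ and $D_{\max}$ be the infimum and the supremum of $\mathcal D[g]$ over all protocols. Tossing a coin between two protocols mixes their output densities, so every value strictly between $D_{\min}$ and $D_{\max}$ is attained.

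### 2.3 Sharp restart

With $\Phi=1-\bar F^{\epsilon}$, sharp restart with timer $\tau$ has the coincidence likelihood and diversity [7]
$$C(\tau)=\frac1{\Phi(\tau)}\int_0^\tau f(t)^\epsilon\,dt,\qquad D(\tau)=C(\tau)^{-1/(\epsilon-1)}.\tag{4}$$
In particular $D(\infty)=\delta$. The survival criterion of [7] states that a finite timer $\tau$ increases diversity if and only if
$$\gamma\,\bar F(\tau)^\epsilon<\int_\tau^\infty f(t)^\epsilon\,dt,\tag{5}$$
and decreases it if and only if the reverse strict inequality holds. The slow criteria of [7] state that large timers increase diversity if $H(\infty)>\delta_{\exp}/\delta$, and decrease it if $H(\infty)<\delta_{\exp}/\delta$.

## 3 Diversity analysis

### 3.1 The least diversity

The coincidence likelihood of any schedule is a weighted average of sharp-restart values:
$$\mathcal C[f_\sigma]=\sum_{n\ge1}\left(S_{n-1}^\epsilon-S_n^\epsilon\right)C(\tau_n).\tag{6}$$
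By convexity, randomizing the schedule cannot push $\mathcal C$ above these values. Hence
$$D_{\min}=\inf_{0<\tau\le\infty}D(\tau).\tag{7}$$
Eq. (6) also shows that no deterministic schedule has diversity above $\sup_{0<\tau\le\infty}D(\tau)$. Any further gain must come from random timers.

### 3.2 The greatest diversity

For a function $u\ge0$ and a schedule $\sigma$, define
$$Q_\sigma[u]=\int_0^\infty u(t)f_\sigma(t)\,dt=\sum_{n\ge0}S_n\int_0^{\tau_{n+1}}u(s_n+x)f(x)\,dx.\tag{8}$$
The greatest diversity is given exactly by
$$D_{\max}^{-1/\beta}=\max_{u\ge0,\ \|u\|_\beta\le1}\ \ \inf_{\sigma\text{ finite}}Q_\sigma[u].\tag{9}$$

To obtain an explicit expression, let $\rho(\tau)=\Lambda(\tau)/\tau$ be the average hazard of a trial of length $\tau$. Define its running minimum, and an associated function $F_*$, by
$$h(t)=\inf_{0<\tau\le t}\rho(\tau),\qquad F_*(t)=1-e^{-t\,h(t)}.\tag{10}$$
Up to time $t$, no trial has an average hazard below $h(t)$. So every protocol satisfies
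$$G(t)\ge F_*(t)\qquad(t>0).\tag{11}$$
This is a variant of the subadditivity argument in [5]. Now set
$$\Delta=\left[\int_0^\infty\left(\frac{F_*(t)}{t}\right)^{\epsilon}dt\right]^{-1/(\epsilon-1)}\in(0,\infty].\tag{12}$$

**Main result.** *For every input and every $\epsilon>1$,*
$$2^{-\beta}\,\Delta\ \le\ D_{\max}\ \le\ \beta^{\beta}\,\Delta.\tag{13}$$
*The constant $\beta^\beta$ cannot be lowered.*

For $\epsilon=2$ (the participation ratio), Eq. (13) reads $\Delta/4\le D_{\max}\le4\Delta$. No smoothness or monotonicity of $f$ is needed. Since $\rho$ is positive and continuous, $h$ is either positive everywhere or identically zero. Consequently:

- If $\liminf_{\tau\to0}F(\tau)/\tau=0$, then restart can make the diversity arbitrarily large.
- Otherwise, the diversities of all protocols are bounded by the finite number $\beta^\beta\Delta$.

### 3.3 A near-optimal protocol

The lower bound in Eq. (13) comes from the following protocol. Its aim is to keep the age of the current trial spread uniformly, and to use long trials only when they have a low average hazard.

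Fix a cutoff $\eta>0$. Call $\theta\ge\eta$ a *record* if $\rho(\theta)\le\rho(\tau)$ for all $\tau\in[\eta,\theta]$. The records form a closed set that contains $\eta$. For $t\ge\eta$, let $a=a(t)$ be the largest record not above $t$. Let $b=b(t)$ be the smallest record not below $t$, with $b=\infty$ if there is none. For $0<s\le t$ define
$$p(s,t)=\begin{cases}\dfrac1\eta,&t<\eta,\\[2mm] \dfrac1b+\dfrac1a\left(1-\dfrac tb\right)\mathbf 1\{s>t-a\},&t\ge\eta.\end{cases}\tag{14}$$

The *record protocol* has two rules.

**I)** The first timer is uniform on $(0,\eta)$.

**II)** After a reset at time $s$, the next timer exceeds $x$ with probability $p(s,s+x)/p(s,s)$.

If $\rho$ is non-increasing, then every $t\ge\eta$ is a record and $p(s,t)=1/t$. After the cutoff, the protocol is then Poissonian resetting with rate $1/t$, the scale-free resetting of [9]. Eq. (14) prescribes how to cross the gaps between records.

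Suppose that $h>0$. Then, for every $\kappa>1$, there are arbitrarily small cutoffs for which the output density obeys
$$g(t)\le2\kappa\,\frac{F_*(t)}{t}\qquad(t\ge\eta).\tag{15}$$
This bound holds however tall the peaks of $f$ are. Moreover, the protocol does not involve $\epsilon$, so the same family of protocols serves all Renyi exponents.

### 3.4 The gap between sharp and random restart

As an example, take $0<q<1/(2\epsilon+2)$ and consider the input with hazard rate
$$H(t)=\begin{cases}1,&0<t\le q,\\ A,&q<t\le q+q/A,\\ q^{1/(\epsilon-1)},&t>q+q/A,\end{cases}\qquad A^{\epsilon-1}=\frac{1}{2e^{-\epsilon q}(1-e^{-\epsilon q})}.\tag{16}$$
This hazard rate has a moderate start, a narrow spike, and a very low tail. The Methods show that, for every finite $\tau$,
$$D(\tau)<\delta\le(2\epsilon)^{1/(\epsilon-1)},\qquad\text{while}\qquad D_{\max}\ge4^{-\beta}(2\beta q)^{-1/(\epsilon-1)}.\tag{17}$$
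Thus every sharp timer decreases diversity and, by Eq. (6), no deterministic schedule increases it. Yet $D_{\max}/\delta\to\infty$ as $q\to0$. So sharp restart can miss both the existence and the size of a diversity increase.

## 4 Existence results

The existence question has an exact answer in each direction.

- Some protocol **decreases** diversity if and only if some sharp timer does, i.e. if and only if Eq. (5) is strictly reversed for some $\tau$.
- Some protocol **increases** diversity if and only if some finite schedule $\sigma$ satisfies
$$Q_\sigma[f^{\epsilon-1}]<\gamma.\tag{18}$$

The first criterion follows from Eq. (7). The second is constructive. If Eq. (18) holds, follow $\sigma$ with a small probability $w$, and otherwise never restart. This protocol increases diversity for all sufficiently small $w>0$.

The simplest schedules, $\sigma=(\tau,\infty)$, reset once. For them, $Q_\sigma[f^{\epsilon-1}]-\gamma$ equals
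$$K(\tau)=\bar F(\tau)\int_0^\infty f(\tau+x)^{\epsilon-1}f(x)\,dx-\int_\tau^\infty f(t)^\epsilon\,dt.\tag{19}$$
So a diversity-increasing protocol exists whenever $K(\tau)<0$ for some $\tau$.

Write $I=\int_\tau^\infty f^\epsilon\,dt$. Hölder's inequality gives $K(\tau)\le I^{1/\beta}\,[\bar F(\tau)\gamma^{1/\epsilon}-I^{1/\epsilon}]$, so Eq. (5) implies $K(\tau)<0$. Hence the single-reset test detects every increase that the criteria of [7] detect. The next section shows that it detects strictly more.

Eq. (18) can also rule out an increase. Suppose that $H$ is non-increasing, as it is for the type II Pareto and Stretched-Exponential inputs of [7]. Then $f$ is non-increasing and $F_*=F$. By Eq. (11) every output is stochastically no larger than the input, so $Q_\sigma[f^{\epsilon-1}]\ge\gamma$ for every $\sigma$. Thus $D_{\max}=\delta$.

## 5 Asymptotic analysis

### 5.1 Slow timers

Suppose that $H(t)\to\lambda\in(0,\infty)$ as $t\to\infty$. Then
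$$\lim_{\tau\to\infty}\frac{K(\tau)}{\bar F(\tau)^\epsilon}=\lambda^{\epsilon-1}\left(\mathbf E\big[e^{-(\epsilon-1)\lambda T}\big]-\frac1\epsilon\right).\tag{20}$$
Let $\lambda_0$ be the unique positive root of $\mathbf E[e^{-(\epsilon-1)\lambda_0T}]=1/\epsilon$.

- If $H(\infty)>\lambda_0$ then, for every large $\tau$, a single reset at time $\tau$ performed with small probability increases diversity.
- For every non-Exponential input, $\lambda_0$ is strictly below the sharp-restart threshold $\delta_{\exp}/\delta$.

So when $\lambda_0<H(\infty)<\delta_{\exp}/\delta$, slow sharp restart decreases diversity while slow random restart increases it.

This occurs in the Pareto-Exponential example of [7]. Take $\epsilon=2$, with $f(t)=\frac12$ for $t\le1$ and $f(t)=\frac\lambda2e^{-\lambda(t-1)}$ for $t>1$. Then $H(\infty)=\lambda$ and $\delta_{\exp}/\delta=\frac12+\frac\lambda4$, so slow sharp restart decreases diversity when $\lambda<\frac23$. At $\lambda=\frac23$ we have $\mathbf E[e^{-\lambda T}]=\frac34-\frac12e^{-2/3}<\frac12$, because $\frac23<\ln2$. By continuity, the two kinds of restart act in opposite directions for all $\lambda$ slightly below $\frac23$.

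### 5.2 Slow Poissonian restart

Suppose that the input has a bounded density and a finite mean. Let $g_r$ be the output density under Poissonian restart with rate $r$. Then
$$\lim_{r\to0}\frac{\mathcal C[g_r]-\gamma}{r}=\epsilon\int_0^\infty K(\tau)\,d\tau.\tag{21}$$

- If $\int_0^\infty K(\tau)\,d\tau>0$, then slow Poissonian restart decreases diversity.
- If $\int_0^\infty K(\tau)\,d\tau<0$, then slow Poissonian restart increases diversity.

For $\epsilon=2$ the integral equals $\Pr(T_1<T_2+T_3)-\frac12-\int_0^\infty tf(t)^2\,dt$, where $T_1,T_2,T_3$ are independent copies of $T$.

## 6 Joint mean-diversity perspective

Sharp restart is optimal for lowering the mean, and by Eq. (7) it is optimal for lowering the diversity. It is in general not optimal for lowering the two together.

The mean under sharp restart is $M(\tau)=F(\tau)^{-1}\int_0^\tau\bar F(t)\,dt$ [3]. Consider the two-timer schedule $(x,y,y,\dots)$. Conditioning on the first trial gives its mean, and Eq. (6) gives its coincidence likelihood. They are, respectively,
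$$F(x)M(x)+\bar F(x)M(y)\qquad\text{and}\qquad\Phi(x)C(x)+\bar F(x)^\epsilon C(y).\tag{22}$$
The later trials carry the weight $\bar F(x)$ in the mean, but the smaller weight $\bar F(x)^\epsilon$ in the coincidence likelihood. This mismatch allows the two quantities to be steered independently.

Suppose that $f$ is continuous near $\tau$. The Jacobian determinant of the pair (22) at $x=y=\tau$ is
$$M'(\tau)\,C'(\tau)\,\big[\bar F(\tau)^\epsilon-\bar F(\tau)\big].\tag{23}$$
It vanishes only if $H(\tau)=1/M(\tau)$ or $H(\tau)=\delta_{\exp}/D(\tau)$. At every other timer, the inverse function theorem yields the following conclusions.

- Two-timer schedules attain every mean-diversity pair in a neighborhood of $(M(\tau),D(\tau))$.
- In particular, some two-timer schedule has both a smaller mean and a smaller diversity than sharp restart with timer $\tau$.

Hence a sharp timer can be an efficient compromise only if it is a stationary point of the mean or of the diversity.

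## 7 Summary

Table 1 collects the answers for general protocols.

| Question | Decreasing diversity | Increasing diversity |
|---|---|---|
| Does such a protocol exist? | Iff some sharp timer works | Iff Eq. (18) holds for a finite schedule |
| Extreme value | $\inf_\tau D(\tau)$ | Eq. (9), which lies in $[2^{-\beta}\Delta,\ \beta^\beta\Delta]$ |
| Is sharp restart enough? | Yes | No, and the gap is unbounded |
| Slow Poissonian restart | $\int K>0$ | $\int K<0$ |

**Table 1**: Diversity criteria for general restart protocols. The last row assumes a bounded density and a finite mean.

Two questions remain. The upper constant in Eq. (13) is optimal, but we do not claim that the lower one is. Also, both constants degenerate as $\epsilon\to1$, so Eq. (13) does not determine the greatest Shannon entropy.

## 8 Methods

### 8.1 Derivation of Eqs. (6) and (7)

The pieces in Eq. (1) have disjoint supports. Hence
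$$\mathcal C[f_\sigma]=\sum_{n\ge1}S_{n-1}^\epsilon\int_0^{\tau_n}f^\epsilon\,dt=\sum_{n\ge1}S_{n-1}^\epsilon\,\Phi(\tau_n)\,C(\tau_n).$$
Since $S_{n-1}^\epsilon\Phi(\tau_n)=S_{n-1}^\epsilon-S_n^\epsilon$, this is Eq. (6). The weights sum to one because $S_n\to0$.

Jensen's inequality applied to Eq. (2) gives $\mathcal C[g]\le\mathbf E\,\mathcal C[f_\sigma]\le\sup_{0<\tau\le\infty}C(\tau)$. As sharp restart is itself a protocol, Eq. (7) follows.

### 8.2 Derivation of Eqs. (9) and (18)

Let $\mathcal G$ be the set of output densities that lie in $L^\epsilon$. It is convex, and it contains $f_\sigma$ for every finite schedule. We first show that, for $u\ge0$ in $L^\beta$,
$$\inf_{g\in\mathcal G}\int_0^\infty ug\,dt=\inf_{\sigma\text{ finite}}Q_\sigma[u].\tag{24}$$
The inequality "$\le$" is immediate. For the converse, $\int ug\,dt=\mathbf E\,Q_\sigma[u]$ is at least the infimum of $Q_\sigma[u]$ over all schedules. Truncate a non-finite schedule $\sigma$ to $\sigma_n=(\tau_1,\dots,\tau_n,\infty)$. Hölder's inequality gives
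$$Q_{\sigma_n}[u]\le Q_\sigma[u]+S_n\|u\|_\beta\|f\|_\epsilon,$$
and $S_n\to0$. This proves Eq. (24).

The minimum-norm duality theorem [10, §5.13] states that every non-empty convex set $\mathcal G\subset L^\epsilon$ satisfies
$$\inf_{g\in\mathcal G}\|g\|_\epsilon=\max_{\|u\|_\beta\le1}\ \inf_{g\in\mathcal G}\int_0^\infty ug\,dt.$$
Densities are non-negative, so $u$ may be replaced by $|u|$. Together with Eq. (24), this yields Eq. (9).

Now suppose that some protocol has $\mathcal C[g]<\gamma$. Hölder's inequality gives $\int f^{\epsilon-1}g\,dt\le\gamma^{1/\beta}\mathcal C[g]^{1/\epsilon}<\gamma$. Eq. (24) with $u=f^{\epsilon-1}$ then supplies a finite schedule that satisfies Eq. (18).

Conversely, let $\sigma$ be a finite schedule that satisfies Eq. (18). Then
$$\frac{d}{dw}\,\mathcal C[(1-w)f+wf_\sigma]\Big|_{w=0^+}=\epsilon\left(Q_\sigma[f^{\epsilon-1}]-\gamma\right)<0.$$
Differentiation under the integral is justified by the integrable bound $\epsilon\max(f,f_\sigma)^\epsilon$. So the mixture increases diversity for all small $w>0$.

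### 8.3 Derivation of Eq. (11) and of the upper bound in Eq. (13)

Fix a schedule, and let $s_n\le t<s_{n+1}$. The probability that the task is unfinished at time $t$ is
$$\exp\Big[-\sum_{i\le n}\Lambda(\tau_i)-\Lambda(t-s_n)\Big].$$
The durations $\tau_1,\dots,\tau_n,t-s_n$ are at most $t$, and they sum to $t$. So this probability is at most $e^{-th(t)}$. If $t\ge\lim_n s_n$, the probability is zero. Averaging over schedules gives Eq. (11).

Write $m(t)=F_*(t)/t$, so that $\Delta=\|m\|_\epsilon^{-\beta}$. Hardy's inequality [11, Theorem 327] states that $\|t^{-1}\int_0^tg\|_\epsilon\le\beta\|g\|_\epsilon$ for $g\ge0$. With Eq. (11) it gives $\|m\|_\epsilon\le\beta\|g\|_\epsilon$, which is the upper bound in Eq. (13). Taking $g=f$ shows that $\Delta>0$.

To see that the constant is optimal, take the Weibull input $\Lambda(t)=t^\alpha$ with $1/\beta<\alpha<1$. Here $F_*=F$. With $z=1+\epsilon(\alpha-1)>0$,
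$$\gamma=\alpha^\epsilon\int_0^\infty t^{z-1}e^{-\epsilon t^\alpha}dt,\qquad\|m\|_\epsilon^\epsilon=\int_0^\infty t^{z-1}\left(\frac{1-e^{-t^\alpha}}{t^\alpha}\right)^{\epsilon}dt.$$
As $\alpha\downarrow1/\beta$ we have $z\to0$, and both integrals are dominated by small $t$. Thus $z\gamma\to\beta^{-\epsilon}$ and $z\|m\|_\epsilon^\epsilon\to1$. Hence $\delta/\Delta\to\beta^\beta$, and $D_{\max}\ge\delta$.

### 8.4 Derivation of Eq. (15) and of the lower bound in Eq. (13)

In Steps 1–4 we assume $h>0$.

**Step 1: rule II defines a distribution.** Eq. (14) gives
$$\frac1{b(t)}\le p(s,t)\le\frac1{a(t)}\quad(t\ge\eta),\qquad\int_0^tp(s,t)\,ds=\min\{t/\eta,1\}\quad(t>0).\tag{25}$$
Also, $0<p(s,s)\le1/\eta$. Fix $s>0$. We show that $p(s,t)$ is non-increasing and right-continuous in $t\ge s$.

For $t\le\eta$ the function equals $1/\eta$, which bounds all its later values. Let $\eta\le t<t'$. If $[t,t']$ contains a record, then $b(t)\le a(t')$, and Eq. (25) gives $p(s,t')\le p(s,t)$. Otherwise $a$ and $b$ are constant on $[t,t']$, and monotonicity can be read off Eq. (14).

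Right-continuity is clear away from the records. At a record $t$ we have $p(s,t)=1/t$, and there are two cases.

- If records accumulate at $t$ from the right, then $a(t')$ and $b(t')$ tend to $t$ as $t'\downarrow t$. Eq. (25) then gives $p(s,t')\to1/t$.
- Otherwise, for $t'$ slightly above $t$, we have $a(t')=t$, $b$ is constant, and $s>t'-t$. So $p(s,t')\to1/b+(1-t/b)/t=1/t$.

Hence rule II defines a distribution on $(0,\infty]$.

**Step 2: the last reset.** Let $\nu_n$ be the law of the $n$-th reset epoch $s_n$ on $(0,\infty)$. Let $P$ be the transition kernel from one reset epoch to the next, so that $\nu_{n+1}=\nu_nP$. Define the measure $U(ds)=p(s,s)\,ds$. By rule II and Eq. (25),
$$(UP)(0,t]=\int_0^t\big[p(s,s)-p(s,t)\big]\,ds=U(0,t]-\nu_1(0,t].$$
Thus $U=\nu_1+UP$ as measures. Iterating this identity gives $\sum_n\nu_n\le U$.

The expected number of resets up to time $t$ is therefore finite, so $s_n\to\infty$ almost surely. Either infinitely many timers exceed $1$, or some timer is infinite, or eventually $\Lambda(\tau_n)\ge h(1)\tau_n$. In each case $S_n\to0$, so the rules define a protocol.

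The last reset epoch in $(0,t]$ lies in $ds$ with probability
$$\sum_n\nu_n(ds)\,\frac{p(s,t)}{p(s,s)}\le p(s,t)\,ds.\tag{26}$$

**Step 3: the density bound.** Fix $\kappa>1$ and $\eta_0>0$. By the definition of $h$, there is a cutoff $\eta\le\eta_0$ with $\rho(\eta)\le\kappa h(\eta_0)$. Since $h$ is non-increasing, $\rho(\eta)\le\kappa h(\eta)$.

Fix $t\ge\eta$ and write $h=h(t)$. Any minimizer of $\rho$ on $[\eta,t]$ is a record, so the minimum equals $\rho(a)$. Hence $h=\min\{h(\eta),\rho(a)\}$. Since $\rho(a)\le\rho(\eta)\le\kappa h(\eta)$, it follows that $\rho(a)\le\kappa h$. If $b<\infty$, then also $\rho(b)\le\rho(a)\le\kappa h$. Using $1-e^{-\kappa x}\le\kappa(1-e^{-x})$, we obtain
$$F(a)\le\kappa\,(1-e^{-ha}),\qquad F(b)\le\kappa\,(1-e^{-hb}).\tag{27}$$

At least one reset has occurred by time $t$. If the last one occurred at $s=s_n$, then $\tau_1,\dots,\tau_n\le t$, and so $S_n\le e^{-hs}$. Eqs. (1), (2), (26) and (14) now give
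$$g(t)\le\int_0^tp(s,t)\,e^{-hs}f(t-s)\,ds\le\frac{F(t)}{b}+e^{-h(t-a)}\,\frac{F(a)}{a}.$$
By $F(t)\le F(b)$ and Eq. (27),
$$g(t)\le\kappa\left[\frac{1-e^{-hb}}{b}+\frac{e^{-h(t-a)}-e^{-ht}}{a}\right],$$
where the first term is zero if $b=\infty$.

The two terms in brackets are the averages of the decreasing function $x\mapsto he^{-hx}$ over $[0,b]$ and over $[t-a,t]$. Each is at most the average over $[0,t]$, which is $m(t)$. This proves Eq. (15).

**Step 4: the initial interval.** For $t<\eta$, the event of no reset contributes at most $f(t)$ to $g(t)$. By Eq. (26), the remaining contribution is at most $F(\eta)/\eta$. Hölder's inequality gives $F(\eta)\le\eta^{1/\beta}(\int_0^\eta f^\epsilon dt)^{1/\epsilon}$, and Minkowski's inequality then gives
$$\int_0^\eta g^\epsilon\,dt\le2^\epsilon\int_0^\eta f^\epsilon\,dt.\tag{28}$$
Combining this with Eq. (15),
$$\mathcal C[g]\le2^\epsilon\int_0^{\eta_0}f^\epsilon\,dt+(2\kappa)^\epsilon\|m\|_\epsilon^\epsilon.$$
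Letting $\eta_0\to0$ and $\kappa\to1$ yields $D_{\max}\ge2^{-\beta}\Delta$.

**Step 5: the case $h\equiv0$.** Here $\Delta=\infty$. Take the first timer uniform on $(0,\eta)$, and all later timers equal to $\eta$. Eq. (28) holds as before. For $t\ge\eta$ the last reset is uniform on $(t-\eta,t]$, so $g(t)\le F(\eta)/\eta\le\rho(\eta)$. Therefore
$$\mathcal C[g]\le2^\epsilon\int_0^\eta f^\epsilon\,dt+\rho(\eta)^{\epsilon-1}.$$
Letting $\eta\to0$ along a sequence on which $\rho(\eta)\to0$ gives $D_{\max}=\infty$.

### 8.5 Derivation of Eq. (17)

Since $\epsilon f^\epsilon=H^{\epsilon-1}\Phi'$, the number $\epsilon C(\tau)$ is the average of $H^{\epsilon-1}$ over $(0,\tau)$ with weight $d\Phi$.

The three stages in Eq. (16) have the weights $1-e^{-\epsilon q}$, $e^{-\epsilon q}(1-e^{-\epsilon q})$ and $e^{-2\epsilon q}$. The second stage contributes exactly $\frac12$ to $\epsilon\gamma$. Hence
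$$\tfrac12\le\epsilon\gamma\le\tfrac12+(\epsilon+1)q<1,$$
and in particular $\delta\le(2\epsilon)^{1/(\epsilon-1)}$.

If $\tau$ lies in the first two stages, then $\epsilon C(\tau)\ge1>\epsilon\gamma$, because $A>1$. If $\tau$ lies in the third stage, the average over $(\tau,\infty)$ is $q<\epsilon\gamma$, so the average over $(0,\tau)$ exceeds $\epsilon\gamma$. Thus $D(\tau)<\delta$ for every finite $\tau$.

Next, set $\lambda=q^{1/(\epsilon-1)}$. We have $m\le h\le1$ and $F_*(t)\le F(t)\le\min\{1,2q+\lambda t\}$. Therefore
$$m(t)\le\min\{1,2q/t\}+\min\{\lambda,1/t\}.$$
The $\epsilon$-th powers of these two terms integrate to $2\beta q$ and $\beta q$. So $\|m\|_\epsilon\le2(2\beta q)^{1/\epsilon}$, and Eq. (13) gives the stated bound on $D_{\max}$.

### 8.6 Derivation of Eqs. (20) and (21)

As $\tau\to\infty$,
$$\frac{f(\tau+x)}{\bar F(\tau)}=H(\tau+x)\exp\Big[-\int_\tau^{\tau+x}H(t)\,dt\Big]\to\lambda e^{-\lambda x}.$$
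For large $\tau$ this ratio is at most $2\lambda e^{-\lambda x/2}$. Dominated convergence in Eq. (19) gives Eq. (20).

To compare the thresholds, set $\lambda_1=\delta_{\exp}/\delta$, so that $\lambda_1^{\epsilon-1}=\epsilon\gamma$. Hölder's inequality gives
$$\mathbf E\big[e^{-(\epsilon-1)\lambda_1T}\big]\le\gamma^{1/\epsilon}(\epsilon\lambda_1)^{-1/\beta}=\frac1\epsilon,$$
with equality only if $f(t)\propto e^{-\lambda_1t}$. The Laplace transform of $T$ is strictly decreasing, so $\lambda_0<\lambda_1$ for every non-Exponential input.

For Eq. (21), let $\bar G_r$ be the output's survival function under Poissonian restart. Conditioning on the last reset gives
$$\frac{g_r(t)-f(t)}{r}=-\frac{1-e^{-rt}}{r}f(t)+\int_0^t\bar G_r(s)\,e^{-r(t-s)}f(t-s)\,ds.\tag{29}$$

As $r\to0$, $\bar G_r\to\bar F$ pointwise. The output's mean is $\int\bar G_r\,dt=\mathbf E[\min(T,R)]/\Pr(T<R)$, where $R$ is an independent Exponential timer with rate $r$ [3]. This mean tends to $\mathbf E[T]$, so Scheffé's lemma gives $\bar G_r\to\bar F$ in $L^1$. Hence the right side of Eq. (29) converges in $L^1$ to
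$$v(t)=(\bar F*f)(t)-tf(t).$$

Write $g_r^\epsilon-f^\epsilon=W_r\,(g_r-f)$, where $W_r=\epsilon\int_0^1[f+\theta(g_r-f)]^{\epsilon-1}d\theta$. Eqs. (1) and (2) give $g_r\le\sup f$, and Eq. (29) gives $g_r\to f$ pointwise. So $W_r$ is uniformly bounded and tends pointwise to $\epsilon f^{\epsilon-1}$. The limit in Eq. (21) is therefore $\epsilon\int f^{\epsilon-1}v\,dt$. By Fubini's theorem and Eq. (19), this equals $\epsilon\int K(\tau)\,d\tau$.

For $\epsilon=2$, note that $\int f\,(\bar F*f)\,dt=\Pr(T_2<T_1<T_2+T_3)=\Pr(T_1<T_2+T_3)-\frac12$.

### 8.7 Derivation of Eq. (23)

At $x=y=\tau$, the gradients of the two expressions in Eq. (22) are
$$M'(\tau)\,\big(F(\tau),\ \bar F(\tau)\big)\qquad\text{and}\qquad C'(\tau)\,\big(\Phi(\tau),\ \bar F(\tau)^\epsilon\big).$$
Since $F\bar F^\epsilon-\bar F\Phi=\bar F^\epsilon-\bar F$, their determinant is Eq. (23). Direct differentiation gives
$$M'=\frac{\bar F}{F}\,(1-HM),\qquad C'=\frac{\bar F^{\epsilon-1}f}{\Phi}\left[H^{\epsilon-1}-\left(\frac{\delta_{\exp}}{D}\right)^{\epsilon-1}\right].$$
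As $0<\bar F(\tau)<1$, the determinant vanishes only at the two kinds of timers named in section 6.

## References

[1] M. R. Evans, S. N. Majumdar and G. Schehr. Stochastic resetting and applications. J. Phys. A 53 (2020): 193001.

[2] M. Luby, A. Sinclair and D. Zuckerman. Optimal speedup of Las Vegas algorithms. Inf. Process. Lett. 47 (1993): 173–180.

[3] A. Pal and S. Reuveni. First passage under restart. Phys. Rev. Lett. 118 (2017): 030603.

[4] A. Chechkin and I. M. Sokolov. Random search with resetting: a unified renewal approach. Phys. Rev. Lett. 121 (2018): 050601.

[5] M. Vidmar. On laws exhibiting universal ordering under stochastic restart. arXiv:1904.10495 (2019).

[6] I. Eliazar and S. Reuveni. Entropy of sharp restart. arXiv:2207.02085 (2022).

[7] I. Eliazar and S. Reuveni. Diversity of sharp restart. arXiv:2207.09200 (2022).

[8] D. Freedman. Quantum steady states under resetting: sharp restart is optimal. arXiv:2612.35658 (2026).

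[9] Ł. Kuśmierz and T. Toyoizumi. Robust random search with scale-free stochastic resetting. arXiv:1812.11577 (2018).

[10] D. G. Luenberger. Optimization by Vector Space Methods. Wiley, 1969.

[11] G. H. Hardy, J. E. Littlewood and G. Pólya. Inequalities, 2nd ed. Cambridge University Press, 1952.
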